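\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\title{Segal's classifying space classifies principal bundles without local triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\defterm{\textbf}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\B{\mathrm{B}}
\def\E{\mathrm{E}}
\def\Ner{\mathrm{N}}
\def\sol{{L\blacksquare}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Def}{Definition}[section]

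\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\maketitle

\begin{abstract}
We prove that the thin geometric realization turns hypercoverings of completely metrizable spaces by open surjections into weak equivalences. Neither local sections nor cofibration conditions are needed. As a consequence, Segal's classifying space of a completely metrizable group, or open groupoid, classifies up to concordance the completely metrizable principal bundles, locally trivial or not. We also show that the weak homotopy type of the classifying space of a metrizable group depends only on its completion, that it is Milnor's when the group is locally path-connected, and that it computes the derived solidification when the group is abelian.
\end{abstract}

\section{Introduction}

\subsection{The main problem}

Segal \cite{Segal-class} defined the classifying space of a topological category as the thin geometric realization of its nerve. For a topological group $G$, this is the bar construction $\B G$ of Milgram and Steenrod \cite{Milgram,Steenrod}. De Seguins Pazzis \cite{dSP} proved that the thin realization preserves the Hausdorff property with no assumption on the degeneracy maps. The classical results on its homotopy type, by contrast, rest on local assumptions. The space $\B G$ classifies numerable bundles when $G$ is well-pointed or suitably locally contractible \cite{Steenrod,Segal-coho}. For other groups, it is customary to give up $\B G$ in favor of Milnor's construction \cite{Milnor} or of the fat realization \cite{Segal-cat}. Likewise, the theorems of Segal \cite{Segal-class} and of Dugger and Isaksen \cite{DI} that recover a space from a covering or a hypercovering require local sections.

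Something does change when these assumptions are dropped. Give $\Q$ its Euclidean topology, and let $\ell_q$ be the loop of $\B\Q$ defined by $q\in\Q$. Both $\ell_q$ and the triangle that joins it to $\ell_{q/2}^2$ shrink to the base point as $q$ tends to $0$. Hence the infinite concatenations $\ell_1\ell_{1/2}^2\ell_{1/4}^4\cdots$ and $\ell_{1/2}^2\ell_{1/4}^4\cdots$ are homotopic, and $\ell_1$ is null-homotopic. Yet the fat realization has fundamental group $\Q$.

What, then, does Segal's space classify? We answer this question for every metrizable group. The answer comes from a general property of the thin realization which the fat one lacks: it satisfies descent along open surjections of complete spaces.

\subsection{Definitions and notation}\label{defs}

Maps are continuous, and $I=[0,1]$. A space is called \defterm{complete} when it is completely metrizable, and a \defterm{compactum} is a compact metrizable space.

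Let $A$ be a simplicial space. A morphism $\theta:[m]\to[n]$ induces $\theta^*:A_n\to A_m$ and $\theta_*:\Delta^m\to\Delta^n$. The \defterm{thin realization} $|A|$ is the quotient of $\coprod_n A_n\times\Delta^n$ by the relations $(\theta^*a,t)\sim(a,\theta_*t)$, and $\cl{a,t}$ denotes the class of $(a,t)$. Using only the injective $\theta$'s gives the \defterm{fat realization} $\|A\|$. For a finite simplicial set $F$, we write $A(F)$ for the space of morphisms from $F$ to $A$. The \defterm{matching maps} of a morphism $f:A\to B$ are the maps
$$A_n\longrightarrow A(\partial\Delta[n])\times_{B(\partial\Delta[n])}B_n\qquad(n\geq0).$$

\begin{Def}
A map $p:Y\to X$ is \defterm{$0$-soft} when, for every zero-dimensional compactum $S$, every closed (possibly empty) subset $S'$ and every map $x:S\to X$, each lift of $x|_{S'}$ to $Y$ extends to a lift of $x$. A \defterm{hypercovering} is a morphism of simplicial metrizable spaces whose matching maps are all $0$-soft.
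\end{Def}

Let $\Gamma$ be a topological groupoid, with source and target maps $\mathsf s,\mathsf t:\Gamma_1\to\Gamma_0$. It is \defterm{open} when $\mathsf s$ is open, and metrizable (resp.\ complete) when $\Gamma_1$ is. We regard an $n$-simplex of the nerve $\Ner\Gamma$ as a family of arrows $(\gamma_{ij})_{i,j\in[n]}$ with $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$, and we set $\B\Gamma:=|\Ner\Gamma|$. A right $\Gamma$-space $P$ comes with an anchor map $\alpha:P\to\Gamma_0$, and $p\gamma$ is defined when $\alpha(p)=\mathsf t(\gamma)$. We use Cartan's notion of a principal bundle, which does not include local triviality.

\begin{Def}
A \defterm{principal $\Gamma$-bundle} over $X$ is a right $\Gamma$-space $P$ with an invariant open surjection $P\to X$ such that $(p,\gamma)\mapsto(p,p\gamma)$ is a homeomorphism from $P\times_{\Gamma_0}\Gamma_1$ onto $P\times_XP$. Its inverse is written $(p,q)\mapsto(p,p^{-1}q)$. The bundle is called metrizable (resp.\ complete) when $P$ is.

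For a complete space $X$, \defterm{concordance} is the equivalence relation on complete principal bundles over $X$ generated by isomorphism and by identifying the two ends of any complete principal bundle over $X\times I$.
\end{Def}

\subsection{The results}

\begin{theo}\label{descent}
The thin realization of a hypercovering is a weak homotopy equivalence. This applies to every morphism $A\to B$ of simplicial metrizable spaces such that the $A_n$'s are complete and the matching maps are open surjections.
\end{theo}

\begin{theo}\label{classif}
Let $\Gamma$ be a complete open groupoid, for instance a Polish group. Let $X$ be a complete space with the homotopy type of a CW complex. Then the set $[X,\B\Gamma]$ of homotopy classes is in natural bijection with the set of concordance classes of complete principal $\Gamma$-bundles over $X$.
\end{theo}

The two-sided completion $\widehat G$ of a metrizable group $G$ is a complete group. The next theorem therefore shows that $\B G$ always classifies principal $\widehat G$-bundles.

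\begin{theo}\label{dense}
If $H$ is a dense subgroup of a metrizable group $G$, then $\B H\to\B G$ is a weak homotopy equivalence.
\end{theo}

The classifying space of a complete group can still differ from Milnor's: that of the infinite symmetric group is weakly contractible (Example \ref{symmetric}). However, well-pointedness is far more than is needed for the two to agree.

\begin{theo}\label{fat}
Let $G$ be a metrizable group which is locally path-connected or locally compact. Then $\|\Ner G\|\to\B G$ is a weak homotopy equivalence, and there are natural isomorphisms $\pi_{n+1}(\B G)\cong\pi_n(G)$.
\end{theo}

The locally compact case is a quick consequence of a fibration theorem of Kramer and Murat Garc\'ia \cite{KM}, and is included for the sake of the examples. For abelian groups, no local assumption is needed to compute the homotopy groups. Denote by $\underline G^\sol$ the derived solidification, in the sense of Clausen and Scholze, of the light condensed group defined by $G$ (see Section \ref{abelian}).

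\begin{theo}\label{solid}
For every metrizable abelian group $G$ and every $n\geq0$, there is a natural isomorphism $\pi_{n+1}(\B G)\cong H_n(\underline G^\sol)(*)$.
\end{theo}

Carmeli and Kaminski \cite{CK} obtain the derived functors of solidification as homotopy groups of homological localizations of condensed Eilenberg--Mac Lane objects. In Theorem \ref{solid}, they are the ordinary homotopy groups of Segal's space, and no localization is performed.

\paragraph{}
The first four theorems share one idea. We precompose a map from a cube with the Cantor function in each variable, which does not change its homotopy class. We lift the new map over the Cantor set by a selection theorem, and we fill in the gaps, along which the map is constant. The fillers shrink to points because degenerate simplices are collapsed in the thin realization. Section \ref{compact} describes the maps from a compactum to a realization, and Section \ref{descentsec} proves Theorem \ref{descent}. Sections \ref{bundlesec} and \ref{groupsec} contain the applications.

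Several ingredients are borrowed. Filling the gaps of the Cantor set goes back to Lebesgue's space-filling curve, the term ``soft'' is Shchepin's, and Lemmas \ref{blowup} and \ref{piecewise} use Dugundji's extension technique. The description of the bar construction by step functions is in \cite[Appendix A]{Segal-coho}, and its measurable version was studied by Marin \cite{Marin}. Infinite concatenations of spheres are a standard tool for wild spaces, see \cite{EK}.

\subsection{List of notation}

\noindent
\begin{tabular}{@{}lll}
$\red(x)$, $\deg(x)$ & reduced representative and its degree & Section \ref{presentations}\\
$C$, $c$, $c_k$, $r_k$, $R$ & the Cantor set and related objects & Section \ref{cubes}\\
$\check Y$, $\epsilon$ & the \v Cech nerve and its augmentation & Section \ref{finishdescent}\\
$L(Y)$, $L_\Gamma$, $u_j$, $P_f$ & measurable maps, tautological bundles & Section \ref{tautological}\\
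$\kappa$, $s_f$ & cocycle map and canonical section & Section \ref{cech}\\
$\E G$ & total space of the bar construction & Section \ref{total}
\end{tabular}

\section{Mapping compacta into a geometric realization}\label{compact}

All the simplicial spaces in this section and the next one are degreewise metrizable. Their realizations are Hausdorff by \cite{dSP}. We will often use the facts that every compactum is the image of a zero-dimensional one, and that a surjection between compacta is a quotient map.

\subsection{Presentations}\label{presentations}

A pair $(a,t)\in A_n\times\Delta^n$ is \defterm{reduced} when $a$ is non-degenerate and $t\notin\partial\Delta^n$. Each $x\in|A|$ has a unique reduced representative $\red(x)$, whose degree we denote by $\deg(x)$ \cite[\S14]{May}. To obtain it from any representative $(a,t)$, write $t=\delta_*t'$ with $\delta$ injective and $t'$ interior, then $\delta^*a=\sigma^*b$ with $\sigma$ surjective and $b$ non-degenerate. Then $\red(x)=(b,\sigma_*t')$. In particular, $\red(x)$ is the only representative of degree at most $\deg(x)$.

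\begin{lemme}\label{relcompact}
If $K\subset|A|$ is compact, then $\red(K)$ is relatively compact in $\coprod_nA_n\times\Delta^n$.
\end{lemme}

\begin{proof}
Otherwise, by metrizability, $\red(K)$ has an infinite subset $D$ all of whose subsets are closed in $\coprod_nA_n\times\Delta^n$. Let $D'\subset D$. The points of $A_m\times\Delta^m$ that are equivalent to a point of $D'$ form the union, over the finitely many $\delta:[i]\hookrightarrow[m]$ and $\sigma:[i]\twoheadrightarrow[j]$, of the sets
$$\bigl\{(a,\delta_*t'):\ \delta^*a=\sigma^*b\text{ for some $b$ with }(b,\sigma_*t')\in D'\bigr\}.$$
These sets are closed, because $\delta_*$ and $\sigma^*$ are closed embeddings. Hence the image of $D'$ in $|A|$ is closed. The image of $D$ is thus an infinite closed discrete subset of $K$, which is absurd.
\end{proof}

\begin{Def}
Let $u$ be a function from a compactum $K$ to $|A|$. A \defterm{presentation} of $u$ consists of a zero-dimensional compactum $S$, a surjective map $q:S\to K$ and a map $(a,t):S\to A_N\times\Delta^N$ such that $u\circ q=\cl{a,t}$.
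\end{Def}

A function that has a presentation is continuous. The converse holds as well:

\begin{lemme}\label{strata}
Let $u:K\to|A|$ be a map from a compactum.
\begin{enumerate}[(a)]
\item The sets $K_n:=\{x:\deg u(x)\leq n\}$ are closed, one of them equals $K$, and $\red\circ\,u$ is continuous on each $K_n\setminus K_{n-1}$.
\item The map $u$ has a presentation.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $\widetilde K$ be the closure of the graph of $\red\circ\,u$. It is a compactum by Lemma \ref{relcompact}, so the degrees that occur in it are bounded by some $N$. Since $|A|$ is Hausdorff, $u(x)=\cl{a,t}$ for every $(x,a,t)\in\widetilde K$.

The set $K_n$ is the projection of the part of $\widetilde K$ of degree at most $n$, hence it is closed. Over $K_n\setminus K_{n-1}$, the part of degree $n$ is exactly the graph of $\red\circ\,u$. A function with closed graph and relatively compact range is continuous, which proves (a).

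For each $n\leq N$, choose $\sigma:[N]\twoheadrightarrow[n]$ with a section $\delta$, and replace the pairs $(a,t)$ of degree $n$ with $(\sigma^*a,\delta_*t)$. Covering $\widetilde K$ by a zero-dimensional compactum then gives (b).
\end{proof}

The top simplices of the standard triangulation of $\Delta^m\times\Delta^n$ are embeddings $(\sigma_*,\rho_*):\Delta^{m+n}\to\Delta^m\times\Delta^n$, where $\sigma$ and $\rho$ are surjective. We call these pairs $(\sigma,\rho)$ the \defterm{shuffles}.

\begin{lemme}\label{products}
Given morphisms $A\to B\leftarrow A'$, the map $|A\times_BA'|\to|A|\times_{|B|}|A'|$ is bijective, and every map from a compactum to its target is continuous as a function to its source.
\end{lemme}

\begin{proof}
Bijectivity only concerns the underlying simplicial sets, and is proved in \cite[III.3]{GZ}. Let $(u,u')$ be a map from a compactum $K$ to the target. Taking a fiber product over $K$, we find presentations $(a,t)$ and $(a',t')$ of $u$ and $u'$ on the same $S$. Cover $S$ by finitely many closed sets on each of which $(t,t')=(\sigma_*w,\rho_*w)$ for a shuffle $(\sigma,\rho)$ and a map $w$. On their disjoint union, $((\sigma^*a,\rho^*a'),w)$ is a presentation of the function $K\to|A\times A'|$, which is therefore continuous.

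Finally, $A\times_BA'$ is a closed simplicial subspace of $A\times A'$. The compactum $\widetilde K$ of the previous proof thus lies in $K\times\coprod_n(A\times_BA')_n\times\Delta^n$, and the conclusion follows.
\end{proof}

\subsection{Two auxiliary lemmas}

For $b\in B_N$ and a non-empty subset $J$ of $[N]$, we write $b|_J$ for the corresponding face of $b$.

\begin{lemme}\label{support}
Let $b,b'\in B_N$ and $w\in\Delta^N$, and set $J:=\{i:w_i>0\}$. Then $\cl{b,w}=\cl{b',w}$ if and only if $b|_J=b'|_J$.
\end{lemme}

\begin{proof}
Passing to the face $J$, we may assume that $w$ is interior. Write $b=\rho^*b_0$ and $b'=\rho'^*b'_0$, with $\rho,\rho'$ surjective and $b_0,b_0'$ non-degenerate. If $\cl{b,w}=\cl{b',w}$, then $b_0=b'_0$ and $\rho_*w=\rho'_*w$. The partial sums of $w$ are pairwise distinct, so $\rho=\rho'$. The converse is clear.
\end{proof}

\begin{lemme}\label{blowup}
Let $K'$ be a closed subset of a compactum $K$ such that $K\setminus K'$ is zero-dimensional. Let $q':T'\to K'$ be a surjection from a zero-dimensional compactum. Then $T'$ embeds in a zero-dimensional compactum $T$, and $q'$ extends to a map $T\to K$ that sends $T\setminus T'$ bijectively onto $K\setminus K'$.
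\end{lemme}

\begin{proof}
We may assume that $K'\neq\emptyset$. The space $K\setminus K'$ has a countable partition into non-empty compact open sets $V_i$ with $\diam V_i\leq d(V_i,K')$. Choose $z_i\in T'$ with $d(V_i,q'(z_i))=d(V_i,K')$, and set
$$T:=\bigl\{(q'(z),z):z\in T'\bigr\}\cup\bigcup_iV_i\times\{z_i\}\ \subset K\times T'.$$
Over $K\setminus K'$, this is the graph of a locally constant map. Moreover, $d(x,q'(z))\leq2\,d(x,K')$ for all $(x,z)\in T$. Hence $T$ is closed. It is zero-dimensional, being a countable union of closed zero-dimensional subsets. The first projection is the required map.
\end{proof}

\section{The proof that a hypercovering induces a weak equivalence}\label{descentsec}

\subsection{Basic properties of hypercoverings}\label{basic}

Michael's theorem \cite[Theorem 2]{Michael} states that a lower semicontinuous family of non-empty closed subsets of a complete metric space, indexed by a zero-dimensional compactum, has a continuous selection. It has the following standard consequence, which shows that the second sentence of Theorem \ref{descent} follows from the first.

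\begin{lemme}\label{michael}
An open surjection $p$ from a complete space onto a Hausdorff space is $0$-soft.
\end{lemme}

\begin{proof}
Given $x$ on $S$ and a lift $y$ on $S'$, apply Michael's theorem to the family equal to $\{y(s)\}$ for $s\in S'$ and to $p^{-1}(x(s))$ elsewhere.
\end{proof}

Composites and pull-backs of $0$-soft maps are $0$-soft. Let $f:A\to B$ be a hypercovering. Attaching one simplex at a time, we see that
\begin{equation}\label{corner}
A(F)\longrightarrow A(F')\times_{B(F')}B(F)
\end{equation}
is $0$-soft for every inclusion $F'\subset F$ of finite simplicial sets.

We will need the usual path object $W$ of $f$, defined by
$$W_n:=A(\Delta[n]\times\Delta[1])\times_{B(\Delta[n]\times\Delta[1])}B_n.$$
It comes with the inclusion of the constant paths $\iota:A\to W$ and the end-point morphism $e=(e_0,e_1):W\to A\times_BA$.

\begin{lemme}\label{paths}
\begin{enumerate}[(a)]
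\item The morphism $e$ is a hypercovering.
\item Every map $h$ from a compactum $K$ to $|W|$ defines a homotopy $H:K\times I\to|A|$ from $|e_0|h$ to $|e_1|h$. The homotopy $|f|H$ is stationary, and $H$ is stationary at each point that $h$ sends into the image of $|\iota|$.
\end{enumerate}
\end{lemme}

\begin{proof}
The $n$-th matching map of $e$ is a pull-back of \eqref{corner} for $F=\Delta[n]\times\Delta[1]$ and $F'=(\partial\Delta[n]\times\Delta[1])\cup(\Delta[n]\times\partial\Delta[1])$. This proves (a). By Lemma \ref{products}, $h\times\id$ defines a map $K\times I\to|W\times\Delta[1]|$. Composing it with the realization of the evaluation $W\times\Delta[1]\to A$ gives (b).
\end{proof}

\subsection{Lifting zero-dimensional compacta}

\begin{prop}\label{zerosoft}
If $f:A\to B$ is a hypercovering, then $|f|$ is $0$-soft.
\end{prop}

\begin{proof}
Let $x:S\to|B|$ be given, together with a lift $y:S'\to|A|$. We keep the same name for a map and for its pull-back to any space over its domain.

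\emph{Step 1: reduction to a family of simplices.}
We can extend $y$ successively over the closed sets $S'\cup\{\deg x\leq n\}$. By Lemma \ref{strata}(a), we may thus assume that $\deg x=n$ on $S\setminus S'$. Let $K\subset S\times B_n\times\Delta^n$ be the closure of the graph of $\red\circ\,x$ over $S\setminus S'$, and let $K'$ be its part over $S'$. Then $K$ is a compactum and $K\setminus K'\to S\setminus S'$ is a homeomorphism. On $K$ we have $x=\cl{b,t}$, where $b$ and $t$ are the projections.

Choose a presentation $T'\to K'$, $(a,t'):T'\to A_m\times\Delta^m$ of $y:K'\to|A|$, and set $N:=m+n$. Replace $T'$ with the disjoint union of finitely many closed subsets covering it, on each of which $(t',t)=(\sigma_*w,\rho_*w)$ for a shuffle $(\sigma,\rho)$ and a map $w$ to $\Delta^N$. Let $T\to K$ be given by Lemma \ref{blowup}. It suffices to lift $x$ over $T$ by a map that agrees with $y$ on $T'$. Indeed, this map and $y$ together will factor through the quotient map $T\sqcup S'\to S$.

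A finite partition of $T'$ into open sets extends to one of $T$, so we may assume that only one shuffle occurs. The map $\rho_*:\Delta^N\to\Delta^n$ has an affine section through every point, hence it is an open surjection. By Lemma \ref{michael}, we can extend $w$ to $T$ so that $\rho_*w=t$. Replacing $a$ with $\sigma^*a$ and $b$ with $\rho^*b$, we now have maps $a:T'\to A_N$, $b:T\to B_N$ and $w:T\to\Delta^N$ such that
$$x=\cl{b,w}\ \text{ on }T\qquad\text{and}\qquad y=\cl{a,w}\ \text{ on }T'.$$

\emph{Step 2: lifting the faces.}
For a non-empty subset $J$ of $[N]$, consider the closed set
$$T_J:=\bigl\{z\in T':f(a(z)|_J)=b(z)|_J\bigr\}.$$
Notice that $T_J\subset T_{J'}$ whenever $J'\subset J$. By induction on $\#J$, we construct a lift $a_J:T\to A_{\#J-1}$ of $b|_J$ whose proper faces are the $a_{J'}$'s and which equals $a|_J$ on $T_J$. The $a_{J'}$'s and $b|_J$ define a map from $T$ to the target of a matching map, and $a|_J$ lifts this map over $T_J$. Hence $a_J$ exists by $0$-softness.

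The map $\cl{a_{[N]},w}$ lifts $x$. Let $z\in T'$, and let $J$ be the support of $w(z)$. Lemma \ref{support} shows that $z\in T_J$. Hence $a_{[N]}(z)|_J=a(z)|_J$, and our lift takes the value $y(z)$ at $z$.
\end{proof}

\subsection{Lifting cubes}\label{cubes}

Let $C\subset I$ be the Cantor set and $c:I\to I$ the Cantor function. Set
$$R:=\bigl\{(a,b)\in C^2:\ a\leq b\ \text{ and }\ c(a)=c(b)\bigr\}.$$
This zero-dimensional compactum consists of the diagonal $R'$ and of one isolated point $(a,b)$ for each gap $\left]a,b\right[$ of $C$. The surjection
\begin{equation}\label{fill}
R\times I\longrightarrow I,\qquad(a,b,\theta)\longmapsto(1-\theta)a+\theta b
\end{equation}
is a quotient map. It collapses each segment $\{(a,a)\}\times I$, and identifies $(a,b,0)$ with $(a,a,0)$ and $(a,b,1)$ with $(b,b,0)$. These identifications generate all the others.

We define self-maps of $I^k$ by $c_k:=c\times\cdots\times c$, and by $r_0:=\id$ and $r_{k+1}:=c\times(r_k\circ r_k)$. The linear homotopies from the identity to $c_k$ and to $r_k$ preserve every face of the cube. For a closed subset $S'$ of $S$, set
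$$D_k(S,S'):=(S'\times I^k)\cup(S\times\partial I^k).$$

\begin{prop}\label{staircase}
Let $f:A\to B$ be a hypercovering, and $S'$ a closed subset of a zero-dimensional compactum $S$. Let $x:S\times I^k\to|B|$ be a map, and $y$ a lift of $x$ over $D_k(S,S')$. Then $x\circ(\id\times r_k)$ has a lift that extends $y\circ(\id\times r_k)$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $f$, $S$ and $S'$ at once. The case $k=0$ is Proposition \ref{zerosoft}. Assume the result for $k$, and let $x$ be defined on $S\times I\times I^k$, with a lift $y$ over $D:=D_{k+1}(S,S')$.

First apply the induction hypothesis to $f$, to the pair
$$\bigl(S\times C,\ (S'\times C)\cup(S\times\{0,1\})\bigr)$$
and to the maps $x(s,c(a),v)$ and $y(s,c(a),v)$. We obtain $z:S\times C\times I^k\to|A|$ such that
$$|f|z(s,a,v)=x(s,c(a),r_kv),\qquad z(s,a,v)=y(s,c(a),r_kv)\ \text{ if }(s,a,v)\in D.$$
By Lemma \ref{products}, the formula $x'(s,a,b,v):=\bigl(z(s,a,v),z(s,b,v)\bigr)$ defines a map $S\times R\times I^k\to|A\times_BA|$. Its two components agree on
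$$D':=D_k\bigl(S\times R,\ (S'\times R)\cup(S\times R')\bigr),$$
so $|\iota|z(s,a,v)$ is a lift of $x'$ to $|W|$ over $D'$.

Now apply the induction hypothesis to the hypercovering $e$, and then Lemma \ref{paths}(b). We obtain a homotopy $H(s,a,b,v,\theta)$ from $z(s,a,r_kv)$ to $z(s,b,r_kv)$. It lies over $x(s,c(a),r_kr_kv)$ and is stationary on $D'$. Hence it factors through \eqref{fill}, and gives a map $\widetilde z:S\times I\times I^k\to|A|$.

Since $c$ is constant on $[a,b]$ for $(a,b)\in R$, the map $\widetilde z$ lifts $x\circ(\id\times r_{k+1})$. Every point of $D$ is the image of a point of $D'\times I$, at which $H$ takes the value $z(s,a,r_kv)=y(s,c(a),r_kr_kv)$. Thus $\widetilde z$ extends $y\circ(\id\times r_{k+1})$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{descent}}\label{finishdescent}

Recall that a map $Y\to X$ is a weak equivalence as soon as, for every $k\geq0$, every compatible pair of maps $(I^k\to X,\ \partial I^k\to Y)$ is homotopic, through such pairs, to a pair induced by a map $I^k\to Y$. For $|f|$, this follows from Proposition \ref{staircase} with $S$ a point and $S'$ empty, because $r_k$ is homotopic to the identity as a self-map of $(I^k,\partial I^k)$. Theorem \ref{descent} is proved.

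\medskip
For a map $Y\to X$, let $\check Y$ be its \v Cech nerve, with $\check Y_n=Y\times_X\cdots\times_XY$ ($n+1$ factors), and let $\epsilon:|\check Y|\to X$ be the augmentation.

\begin{cor}\label{cechcor}
\begin{enumerate}[(a)]
\item If $Y\to X$ is a $0$-soft map of metrizable spaces, for instance an open surjection with $Y$ complete, then $\epsilon$ is a weak equivalence.
\item Let $\Gamma'\to\Gamma$ be a continuous functor of complete groupoids which is an open surjection on objects and induces a homeomorphism $\Gamma'_1\to\Gamma_1\times_{\Gamma_0^2}(\Gamma'_0)^2$. Then $\B\Gamma'\to\B\Gamma$ is a weak equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases, the matching map of degree $0$ is $0$-soft and the other ones are homeomorphisms.
\end{proof}

\begin{Rem}
Statement (a) fails for the fat realization. Every non-empty Polish space $X$ is an open image of $Y=\N^\N$. The spaces $\check Y_n$ are then totally disconnected. Since the fat realization preserves degreewise weak equivalences \cite[Section 2]{ERW}, $\|\check Y\|$ is weakly equivalent to the set $X$ with the discrete topology.
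\end{Rem}

\begin{Rem}
Open surjections cannot be replaced with closed ones. Let $Y\to I$ be the projection of the closure of the graph of $\sin(1/x)$, $0<x\leq1$. Its fibers are convex, so taking barycenters maps $|\check Y|$ onto $Y$. Hence $|\check Y|$ is not path-connected.
\end{Rem}

\section{Application to principal bundles}\label{bundlesec}

In this section, $\Gamma$ is a metrizable open groupoid. Pull-backs of principal bundles are principal bundles. Moreover, an equivariant map $\varphi:P\to Q$ of principal bundles over $X$ is an isomorphism. Indeed, it is bijective, and the composite of $\varphi^{-1}$ with the open surjection $P\times_XQ\to Q$ is the continuous map $(p,q)\mapsto p\cdot(\varphi(p)^{-1}q)$.

\subsection{The bundles $P_f$}\label{tautological}

For a metric space $Y$, let $L(Y)$ be the space of Borel functions $I\to Y$ with separable range, modulo equality almost everywhere, with the metric $\int_I\min(1,d(u,v))$. This metric is complete if that of $Y$ is. A sequence converges to $u$ if and only if each of its subsequences has a subsequence that converges to $u$ almost everywhere. In particular, the topology of $L(Y)$ depends only on that of $Y$, and continuous pointwise operations induce continuous maps.

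Let $L_\Gamma\subset L(\Gamma_1)$ be the closed subspace of those $u$ for which $\mathsf s\circ u$ is constant. It is a right $\Gamma$-space under pointwise multiplication. Two elements $u$ and $v$ lie in the same orbit exactly when $u^{-1}v$ is defined and constant. By the above criterion, this relation is closed and the constant depends continuously on $(u,v)$. The quotient map $L_\Gamma\to L_\Gamma/\Gamma$ is open because $\Gamma$ is open. It is therefore a principal bundle with a Hausdorff base.

For $(\gamma,t)\in(\Ner\Gamma)_n\times\Delta^n$ and $j\in[n]$, let $u_j(\gamma,t)\in L_\Gamma$ be the step function that takes the values $\gamma_{0j},\dots,\gamma_{nj}$ on consecutive intervals of lengths $t_0,\dots,t_n$. The maps $u_j$ are continuous and satisfy
\begin{equation}\label{steps}
u_j(\gamma,t)\,\gamma_{jk}=u_k(\gamma,t),\qquad u_j(\theta^*\gamma,t)=u_{\theta(j)}(\gamma,\theta_*t).
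\end{equation}
Thus they all induce the same map $\B\Gamma\to L_\Gamma/\Gamma$.

\begin{Def}
For a map $f:X\to\B\Gamma$, we denote by $P_f$ the pull-back of $L_\Gamma$ along $X\to\B\Gamma\to L_\Gamma/\Gamma$.
\end{Def}

The space $P_f$ is closed in $X\times L_\Gamma$. It is therefore metrizable if $X$ is, and complete if $X$ and $\Gamma$ are.

\subsection{The \v Cech nerve of a bundle}\label{cech}

Let $P$ be a metrizable principal bundle over a metrizable space. The formula $(p_i)_i\mapsto(p_i^{-1}p_j)_{i,j}$ defines a morphism $\check P\to\Ner\Gamma$, and hence a map $\kappa:|\check P|\to\B\Gamma$.

\begin{lemme}\label{kappa}
The bundles $\epsilon^*P$ and $P_\kappa$ over $|\check P|$ are isomorphic.
\end{lemme}

\begin{proof}
To $y=\cl{(p_i),t}$, associate the step function $\overline y\in L(P)$ with values $p_i$ on consecutive intervals of lengths $t_i$. It depends continuously on $y$. For $p$ in the fiber over $\epsilon(y)$, we have $\overline y^{-1}p=u_0\bigl((p_i^{-1}p_j),t\bigr)\cdot(p_0^{-1}p)$. Hence $(y,p)\mapsto(y,\overline y^{-1}p)$ is an equivariant map from $\epsilon^*P$ to $P_\kappa$.
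\end{proof}

\begin{lemme}\label{section}
Let $f:X\to\B\Gamma$, with $X$ metrizable. The formula
$$s_f(x):=\bigl\langle\,(x,u_j(\gamma,t))_{j\in[n]},\ t\,\bigr\rangle\qquad\text{whenever }f(x)=\cl{\gamma,t}$$
defines a map $s_f:X\to|\check P_f|$ such that $\epsilon s_f=\id$ and $\kappa s_f=f$.
\end{lemme}

\begin{proof}
The second identity in \eqref{steps} shows that $s_f$ is well defined, and the first one that $\kappa s_f=f$. Clearly $\epsilon s_f=\id$. On a compact subset of $X$, a presentation of $f$ yields a presentation of $s_f$. Since $X$ is metrizable, $s_f$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{classif}}

Let $\Gamma$ and $X$ be as in the theorem. Homotopic maps $f$ yield concordant bundles $P_f$. We construct an inverse to the resulting function.

Let $P$ be a complete principal bundle over $X$. By Corollary \ref{cechcor}, $\epsilon:|\check P|\to X$ is a weak equivalence. Hence there is a map $s:X\to|\check P|$, unique up to homotopy, such that $\epsilon s\simeq\id$. Set $\chi(P):=[\kappa s]\in[X,\B\Gamma]$.

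This class is natural. Indeed, let $g:X'\to X$ be a map from another complete space of CW homotopy type. Set $P':=g^*P$, choose $s'$ for $P'$, and let $\widetilde g:|\check P'|\to|\check P|$ be the induced map. Then $\epsilon\widetilde gs'\simeq g\simeq\epsilon sg$, so $\widetilde gs'\simeq sg$, and $\chi(P')=[\kappa\widetilde gs']=g^*\chi(P)$. Applying this to the two inclusions of $X$ in $X\times I$, we see that $\chi$ is a concordance invariant.

Lemma \ref{section} gives $\chi(P_f)=[f]$. Conversely, $P$ is concordant to $(\epsilon s)^*P$, which is isomorphic to $P_{\kappa s}$ by Lemma \ref{kappa}. This proves Theorem \ref{classif}.

\begin{ex}\label{symmetric}
Let $G$ be the Polish group of all permutations of $\N$. We show that $\B G$ is weakly contractible, although $\|\Ner G\|$ has fundamental group $G$.

Let $X$ be a compactum, and $M\to X$ a local homeomorphism with infinite fibers and $M$ Polish. Let $\Fr(M)\subset M^\N$ be the set of bijections from $\N$ onto a fiber. Cover $M$ by countably many open sets $U$ that inject into $X$. A sequence in the fiber over $x$ is onto that fiber if and only if, for each $U$, either it meets $U$ or $x$ is outside the image of $U$. It follows that $\Fr(M)$ is a $G_\delta$ subset. Its projection is open because finite injective sequences extend to nearby fibers. The function $(p,q)\mapsto p^{-1}q$ is continuous because $p(m)=q(n)$ is an open condition on the fiber product. Thus $\Fr(M)$ is a complete principal $G$-bundle.

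Every complete principal bundle $P$ over $X$ is of this form. Indeed, $P$ is separable, since its base and fibers are and its projection is open. Let $G'$ be the stabilizer of $0$, an open subgroup, and set $M:=P/G'$. Then $M\to X$ is a local homeomorphism. The space $M$ is Hausdorff, second countable and locally compact, hence Polish. If $g_n(0)=n$, the map $p\mapsto(pg_nG')_n$ from $P$ to $\Fr(M)$ is equivariant.

Finally, applying $\Fr$ to $(M_0\times\left[0,1\right[)\sqcup(M_1\times\left]0,1\right])$ gives a concordance from $\Fr(M_0)$ to $\Fr(M_1)$. By Theorem \ref{classif}, every map from a sphere to $\B G$ is null-homotopic.
\end{ex}

\section{Application to metrizable groups}\label{groupsec}

From now on, $G$ is a metrizable group. Then $L_G=L(G)$ is a metrizable group which contains $G$ as a closed subgroup.

\subsection{Piecewise trivial bundles}

As $G$ need not be complete, we need a substitute for Michael's theorem.

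\begin{Def}
A principal bundle over a compactum $K$ is \defterm{piecewise trivial} when there are closed sets $\emptyset=K_{-1}\subset K_0\subset\dots\subset K_m=K$ such that it has a section over each $K_i\setminus K_{i-1}$.
\end{Def}

\begin{lemme}\label{piecewise}
The projection of a metrizable, piecewise trivial principal $G$-bundle $Q$ is $0$-soft. This applies to $P_f$ for every map $f$ from a compactum to $\B G$.
\end{lemme}

\begin{proof}
By pulling back and treating the pieces in turn, we reduce to the following case. The base is a zero-dimensional compactum $S$, the bundle has a section over $S\setminus S'$, and we must extend a section $y$ over the closed set $S'$. We may assume that $S'\neq\emptyset$.

For $x\in S\setminus S'$, choose a nearest point $r(x)\in S'$, and let $\eta(x)$ be the distance from $y(r(x))$ to the fiber $Q_x$. Since the projection is open, $\eta(x)\to0$ when $x$ tends to a point of $S'$. Translating the given section by a suitable element of $G$, we find a section $y_x$ over $S\setminus S'$ such that
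\begin{equation}\label{close}
d\bigl(y_x(x'),y(r(x))\bigr)<\eta(x)+d(x,S')
\end{equation}
for $x'=x$. This remains true for $x'$ in a compact open neighborhood $U_x$ of $x$ of diameter less than $d(x,S')/2$. Choose a partition of $S\setminus S'$ into open sets $V_i\subset U_{x_i}$, and extend $y$ by $y_{x_i}$ on $V_i$. For $x'\in V_i$, we have $d(x',x_i)\leq d(x',S')$. Hence, if $x'$ tends to a point of $S'$, then $x_i$ and $r(x_i)$ tend to the same point, and \eqref{close} shows that the extension is continuous there.

For the last statement, use Lemma \ref{strata}(a) and the sections $x\mapsto\bigl(x,u_0(\red f(x))\bigr)$.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}

We use the criterion recalled in Section \ref{finishdescent}. Let $f_0:I^k\to\B G$ and $g_0:\partial I^k\to\B H$ be compatible maps. We replace them with the homotopic pair $f:=f_0c_k$, $g:=g_0c_k$.

By Lemma \ref{piecewise}, $P_f$ has a section $x\mapsto(x,\lambda(x))$ over $C^k$. For $x\in I^k$, let $\lfloor x\rfloor\in C^k$ have the coordinates $\max(C\cap[0,x_i])$. Then $f(\lfloor x\rfloor)=f(x)$, so $(x,\lambda(\lfloor x\rfloor))$ belongs to $P_f$. The set $Z_j$ of points with at most $j$ coordinates outside $C$ is closed. The function $x\mapsto\lfloor x\rfloor$ is continuous on $Z_j\setminus Z_{j-1}$: locally on this set, the same $j$ coordinates stay in fixed gaps and the other ones stay in $C$.

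Since $L(H)$ is a subspace of $L(G)$, the $H$-bundle $P_g$ is a subspace of $P_f$. Consider the larger subspace
$$Q:=P_g\cup\bigl\{(x,\lambda(\lfloor x\rfloor)h):\ x\in I^k\setminus\partial I^k,\ h\in H\bigr\}\ \subset P_f.$$
It meets each fiber of $P_f$ in exactly one $H$-orbit, which is dense in that fiber. Thus an open subset $O$ of $P_f$ has the same projection as $O\cap Q$, and $Q\to I^k$ is open. It follows that $Q$ is a metrizable principal $H$-bundle. It is piecewise trivial: use first a filtration of $\partial I^k$ for $P_g$, and then the sets $\partial I^k\cup Z_j$.

By Lemma \ref{piecewise} and Corollary \ref{cechcor}, both $|\check Q|$ and $|\check P_f|$ are weakly contractible. Hence $s_g:\partial I^k\to|\check P_g|\to|\check Q|$ extends to a map $s:I^k\to|\check Q|$. The image of $s$ in $|\check P_f|$ agrees with $s_f$ on $\partial I^k$, so it is homotopic to $s_f$ relative to $\partial I^k$. Applying $\kappa$, we find that $\kappa s:I^k\to\B H$ extends $g$, and that its image in $\B G$ is homotopic to $f$ relative to $\partial I^k$. This proves Theorem \ref{dense}.

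\subsection{The space $\E G$}\label{total}

Let $E$ be the \v Cech nerve of $G\to*$, and $\E G:=|E|$. The formula $(g_i)\mapsto(g_ig_j^{-1})$ defines a morphism $E\to\Ner G$, hence a map $\E G\to\B G$. As in Lemma \ref{kappa}, step functions give a map $y\mapsto\overline y$ from $\E G$ to $L(G)$. It is injective, because a reduced pair can be read off its step function. The fiber of $\E G$ over the base point is $E_0=G$.

\begin{lemme}\label{lifts}
\begin{enumerate}[(a)]
\item Let $f:K\to\B G$ be a map from a compactum. Then $y\mapsto\overline y$ identifies the lifts of $f$ to $\E G$ with the sections of $P_f$. In particular, $\E G\to\B G$ is $0$-soft.
\item Every map $z$ from a compactum to $\E G$ has a natural homotopy to the constant map $1$, stationary on $z^{-1}(1)$. In particular, $\E G$ is weakly contractible.
\end{enumerate}
\end{lemme}

\begin{proof}
(a) A lift clearly defines a section, and is determined by it. Conversely, take a section and a presentation $(\gamma,t)$ of $f$ on $S$. Over $S$, the section reads $u_0(\gamma,t)g$ for a map $g:S\to G$. Then $((\gamma_{i0}g)_i,t)$ is a presentation of the required lift. The last statement follows from Lemma \ref{piecewise}.

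(b) Use Lemma \ref{products} and the morphism $E\times\Delta[1]\to E$ which sends $((g_i),\theta)$, where $\theta:[n]\to[1]$, to $(g_i^{1-\theta(i)})$.
\end{proof}

\subsection{Proof of Theorem \ref{fat}}

Here $G$ satisfies one of the assumptions of the theorem. The main step is the following result.

\begin{prop}\label{cubelift}
For every $f:I^k\to\B G$, the map $fc_k$ lifts to $\E G$.
\end{prop}

By Lemma \ref{lifts}, it suffices to lift $c_k:I^k\to I^k$ to $P:=P_f$.

\subsubsection{The locally compact case}

By the Gleason--Yamabe theorem, $G$ has an open pro-Lie subgroup $G'$. The quotient map of a topological group by a closed locally compact pro-Lie subgroup is a Serre fibration \cite{KM}, and this applies to $L(G)\to L(G)/G'$. Moreover, $L(G)/G'\to L(G)/G$ is a surjective local homeomorphism. Hence $P$ has sections over small cubes. It is thus a locally trivial bundle over $I^k$, and so it is trivial.

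\subsubsection{The locally path-connected case}

We will only use the fact that $P\to I^k$ is a $0$-soft principal bundle. The identity component $G^0$ is open. The principal bundle $P/G^0$ has a discrete group, so it is locally trivial, hence trivial. Therefore $P$ is a topological sum of translates of a principal $G^0$-bundle. The latter is a fiberwise retract of $P$, so it is $0$-soft. We may thus assume that $G$ is connected.

Let $Z=I^j\times C^l$, and let $U$ be a connected open neighborhood of $1$ in $G$. We claim that every map $Z\to U$ is homotopic in $U$ to the constant map $1$. Since $Z$ is homotopy equivalent to a point or to $C$, it suffices to extend any map $\varphi:C\to U$ to $I$. For each gap $\left]a,b\right[$, join $\varphi(a)$ to $\varphi(b)$ by a path in $U$. As $\varphi(C)$ is compact and $U$ is locally path-connected, these paths can be chosen with diameters tending to $0$. The resulting extension is continuous, which proves the claim.

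We now lift $c_k$ over $I^j\times C^{k-j}$ by induction on $j$. For $j=0$, this is $0$-softness. Assume that $j<k$ and that a lift $z$ is given. Write its domain as $C\times Z$, with $Z=I^j\times C^{k-j-1}$. The map
$$\delta:R\times Z\to G,\qquad\delta(a,b,v):=z(a,v)^{-1}z(b,v)$$
equals $1$ on $R'\times Z$. Enumerate the gaps as $\left]a_i,b_i\right[$. By compactness, the maps $\delta(a_i,b_i,\cdot)$ tend uniformly to $1$.

Let $G=U_0\supset U_1\supset\cdots$ be a basis of connected open neighborhoods of $1$. Let $m_i$ be the largest $m\leq i$ such that $\delta(a_i,b_i,Z)\subset U_m$, and choose a homotopy in $U_{m_i}$ from $1$ to $\delta(a_i,b_i,\cdot)$. Since $m_i\to\infty$, these homotopies and the constant one on $R'$ form a map $h:R\times Z\times I\to G$. Then $z(a,v)\,h(a,b,v,\theta)$ factors through \eqref{fill} and gives a lift over $I\times Z$. Proposition \ref{cubelift} is proved.

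\subsubsection{Completing the proof}

Let $\Lambda$ be the union of all the facets of $I^k$ but one, and let $y$ be a lift of $f:I^k\to\B G$ over $\Lambda$. Then $fc_k$ has a lift that extends $yc_k$. Indeed, by Lemma \ref{lifts}, any lift differs from $yc_k$ on $\Lambda$ by a map $\Lambda\to G$. This map extends to $I^k$, because $\Lambda$ is a retract of $I^k$.

It follows that $\pi_k(\E G,G)\to\pi_k(\B G)$ is bijective for $k\geq1$, just as for a fibration. For surjectivity, take $y$ constant. For injectivity, let $f:I^k\times I\to\B G$ be a homotopy between the projections of two relative classes, and let $y$ be given by their representatives on $I^k\times\{0,1\}$ and be constant on $\Lambda\times I$. In both cases, precomposition with $c_k$ does not change the classes involved.

The map $\pi_k(\|E\|,G)\to\pi_k(\|\Ner G\|)$ is bijective too. Indeed, $E\to\Ner G$ is degreewise a trivial bundle, and the face maps induce homeomorphisms of its fibers. For such a morphism, the fiber over a vertex is weakly equivalent to the homotopy fiber of the fat realization (\cite[Proposition 1.6]{Segal-cat}, \cite[Theorem 2.12]{ERW}). Finally, $\|E\|$ and $\E G$ are weakly contractible, so the boundary maps identify both relative homotopy sets with $\pi_{k-1}(G)$. Since $\|\Ner G\|$ and $\B G$ are path-connected, Theorem \ref{fat} follows.

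\begin{ex}
By Theorems \ref{dense} and \ref{fat}, a dense subgroup of a Lie group, even a countable one, has the classifying space of that Lie group up to weak equivalence. With the Euclidean topologies, $\B\Q$ is weakly contractible and $\B(\Q/\Z)$ is a $K(\Z,2)$. For the $p$-adic topology on $\Z$, the space $\B\Z$ is a $K(\Z_p,1)$.
\end{ex}

\begin{cor}
The inclusion of a locally path-connected metrizable group $G$ in its completion $\widehat G$ is a weak homotopy equivalence.
\end{cor}

\begin{proof}
By the same two theorems, it suffices to show that $\widehat G$ is locally path-connected. The open neighborhoods $O$ of $1$ in $\widehat G$ for which $O\cap G$ is path-connected form a basis at $1$. Each $g\in O$ is the limit of a sequence $(g_n)$ in $O\cap G$. Since $g_n^{-1}g_{n+1}\to1$, we can join $g_n$ to $g_{n+1}$, for large $n$, by paths in $O$ that shrink to $g$. Their concatenation joins $O\cap G$ to $g$. Hence $O$ is path-connected.
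\end{proof}

\subsection{Proof of Theorem \ref{solid}}\label{abelian}

We first recall what we need from the theory of Clausen and Scholze; see \cite[Theorem 2.3.3 and Section 3.2]{RC}. A \defterm{light condensed abelian group} is a sheaf of abelian groups on the zero-dimensional compacta, the coverings being the finite jointly surjective families. A topological abelian group $G$ defines the sheaf $\underline G$ of maps into $G$. Evaluation at the point $*$ is exact.

Set $\overline\N:=\{1,2,\dots,\infty\}$ and $\mathsf P:=\Z[\overline\N]/\Z[\infty]$. The sections of $\iHom(\mathsf P,M)$ over $S$ are the sections of $M$ over $S\times\overline\N$ that vanish on $S\times\{\infty\}$. The functor $\iHom(\mathsf P,-)$ is exact. Let $\tau$ be its endomorphism induced by $n\mapsto n+1$. A complex $M$ is \defterm{solid} when $1-\tau$ is a quasi-isomorphism of $\iHom(\mathsf P,M)$. The inclusion of the solid complexes in the derived $\infty$-category has a left adjoint $M\mapsto M^\sol$, which is symmetric monoidal.

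A \defterm{homotopy} between two morphisms $M\to M'$ is a morphism $\Z[I]\otimes M\to M'$ that restricts to them at $0$ and $1$. The next lemma is known (compare \cite[Example 6.5]{Scholze}). We give a proof in the light setting, modeled on Clausen and Scholze's proof that $\mathbb R$ has trivial solidification.

\begin{lemme}\label{homotopic}
Homotopic morphisms become equal, in the derived category, after solidification.
\end{lemme}

\begin{proof}
By monoidality, it suffices to show that $[1]-[0]$ vanishes in the solid group $N:=H_0(\Z[I]^\sol)$. Set $J_1:=I$, and let $J_{2n}$ and $J_{2n+1}$ be the left and right halves of $J_n$. Let $K\subset\overline\N\times I^2$ be the closure of the set of points $(n,\min J_n,\max J_n)$, with coordinates $(n,x_0,x_1)$. The section $[x_1]-[x_0]$ of $N$ over $K$ vanishes on the fiber $K_\infty$, and $K\times_{\overline\N}K$ is the union of the diagonal and of $K_\infty^2$. Hence this section descends to a morphism $a=(a_n):\mathsf P\to N$. Pulling back to $K$ and inserting the midpoint, we see that $(a_n)=(a_{2n})+(a_{2n+1})$ as morphisms.

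Let $b$ be the unique solution of $(1-\tau)b=a$. Then $(b_{2n})$ is also a solution. Hence $b_2=b_1$, and $[1]-[0]=a_1=b_1-b_2=0$.
\end{proof}

Assume now that $G$ is abelian. Then $E$ and $\Ner G$ are simplicial abelian groups. By Lemma \ref{products}, the maps from a compactum to $\E G$ or to $\B G$ form an abelian group. By Lemma \ref{lifts}(a), the sequence
$$0\longrightarrow\underline G\longrightarrow\underline{\E G}\longrightarrow\underline{\B G}\longrightarrow0$$
is exact. The contraction of Lemma \ref{lifts}(b) is additive, so $\underline{\E G}^\sol=0$ by Lemma \ref{homotopic}. Therefore $\underline{\B G}^\sol\simeq\underline G^\sol[1]$.

Let $M_n(S)$ be the group of maps $S\times\Delta^n\to\B G$, and let $M$ be the complex associated with the simplicial object $M_\bullet$. Contracting $\Delta^n$ to a vertex, we deduce from Lemma \ref{homotopic} that each $\underline{\B G}=M_0\to M_n$ becomes an equivalence after solidification. Solidification preserves colimits, and $M$ is the colimit of $M_\bullet$. Hence
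\begin{equation}\label{shift}
M^\sol\simeq\underline G^\sol[1].
\end{equation}

\begin{lemme}
The complex $M$ is solid.
\end{lemme}

\begin{proof}
Fix a zero-dimensional compactum $S$. It suffices to show that $1-\tau$ is bijective on the $n$-th homology group $\Pi_n$ of the complex $\iHom(\mathsf P,M)(S)$. This is the $n$-th homotopy group of a simplicial abelian group. It consists of the homotopy classes of maps
$$u:S\times\overline\N\times I^n\longrightarrow\B G$$
that vanish on $S\times\{\infty\}\times I^n$ and on $S\times\overline\N\times\partial I^n$, the homotopies being subject to the same conditions.

If $n=0$, Lemma \ref{lifts} shows that $u$ has a lift to $\E G$ which vanishes at $\infty$, and that this lift contracts relative to $S\times\{\infty\}$. Hence $\Pi_0=0$.

If $n\geq1$, the sum in $\Pi_n$ is also given by concatenation in the first coordinate of $I^n$. Write $u_m:=u(\cdot,m,\cdot)$ and set
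$$(\Sigma u)_m:=u_m*u_{m+1}*u_{m+2}*\cdots,$$
where $u_{m+j}$ occupies the interval $[1-2^{-j},1-2^{-j-1}]$. We give $\Sigma u$ the value $0$ when the first coordinate is $1$ or when $m=\infty$. By compactness, every neighborhood of $0$ in $\B G$ contains the range of $u_m$ for all large $m$. Hence $\Sigma u$ is continuous. The same construction applies to homotopies, so $\Sigma$ acts on $\Pi_n$. It is additive and commutes with $\tau$. Finally, $\Sigma u=u*\tau\Sigma u$, so $\Sigma$ is inverse to $1-\tau$.
\end{proof}

Thus \eqref{shift} reads $M\simeq\underline G^\sol[1]$. The complex $M(*)$ is associated with the simplicial abelian group of singular simplices of $\B G$, so its homology groups are the homotopy groups of $\B G$. This proves Theorem \ref{solid}.

\end{document}
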